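# A short computation of the singular abelian rank of U-factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hiatt and Popa that, under the continuum hypothesis, a II$_1$ U-factor $M$ with $|\mathcal U(M)|=\mathfrak c$ has more than $\mathfrak c$ mutually disjoint singular MASAs. The proof uses only elementary facts about projections. It yields the exact value $\mathrm r(M)=2^{\mathfrak c}$ without the further assumption $2^{\mathfrak c}=\aleph_2$, and it applies whenever each separable abelian subalgebra of $M$ commutes with a unital copy of $\mathbb M_2(\mathbb C)$.

## 0. Introduction

An abelian von Neumann subalgebra $B$ of a II$_1$ factor $M$ is *singular* if it contains every unitary $u\in M$ with $uBu^*=B$. Such a $B$ is automatically maximal abelian (a MASA), since the unitaries of $B'\cap M$ normalize it. The notion is due to Dixmier [D54], and Popa showed in [P81] that every separable II$_1$ factor has a singular MASA.

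The *singular abelian rank* $\mathrm r(M)$ of [BDIP23] measures how many such algebras there are. One takes a maximal family of mutually disjoint singular MASAs $B_i\subset p_iMp_i$ and sets $\mathrm r(M)=\sum_i\tau(p_i)$, read as a cardinal when infinite. The value does not depend on the family. Allowing only purely non-separable $B_i$ gives the *sans-rank* $\mathrm r_{\rm ns}(M)$.

Hiatt and Popa [HP24] studied these invariants for *U-factors*. These are the II$_1$ factors in which $(A'\cap M)'\cap M=A$ for every separable abelian subalgebra $A$, the main examples being ultraproducts. Their Theorem 2.1 says that if $M$ is a U-factor with $|\mathcal U(M)|=\mathfrak c$, then the continuum hypothesis (CH) implies $\mathrm r(M)>\mathfrak c$. If moreover $2^{\mathfrak c}=\aleph_2$, it gives $\mathrm r(M)=2^{\mathfrak c}$.

We give here a shorter proof, which shows that $\mathrm r(M)=2^{\mathfrak c}$ under CH alone (Theorem 2.2). This contains both of their assertions. The bound $\mathrm r(M)\geq 2^{\mathfrak c}$ under CH is mentioned in the introduction of the arXiv version of [HP24], but the theorem and proof there give $\mathrm r(M)>\mathfrak c$.

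As in [HP24], the MASAs are built in $\omega_1$ steps from separable abelian algebras. Three changes make the argument simpler.

- We treat only unitaries, and we let a unitary that commutes with the algebra built so far join that algebra. A single short lemma (2.1) then gives both maximality and singularity. It replaces the case analysis of partial isometries in [HP24], including the passage to a free product and the use of the approximate independence theorem of [P13].
- Disjointness is not arranged during the induction. We let the construction branch at each step and obtain disjointness afterwards by counting. This removes the Baire category argument, and also the hypothesis $2^{\mathfrak c}=\aleph_2$.
- All we need from $M$ is a pair of anticommuting symmetries in the commutant of each separable abelian subalgebra. We derive this directly from the bicommutant condition (1.2). In [HP24] it is reached through the equivalence of that condition with a unitary conjugacy property, and the stability of the latter under amplification.

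Several ingredients come from earlier work. Eliminating normalizers step by step goes back to [P81]. Placing anticommuting symmetries under a projection and its translate, as we do in 2.1, is the device of case $(v2)$ in the proof of [HP24, Theorem 2.1]. The conclusion of 1.2 is known from [HP24, Proposition 1.4$(b)$], and our proof of it adapts the graph algebra in the proof of [HP24, Theorem 1.2] to an isomorphism that does not preserve the trace. Binary trees of height $\omega_1$ are a standard tool under CH (cf. [Ru56]). Producing many MASAs by repeated choices between non-commuting elements appears, for the Calkin algebra, in [AW06].

Subalgebras are von Neumann subalgebras, unital unless a corner is specified. We write $A\vee S$ for the one generated by $A$ and $S$. "Separable" means having separable predual, which for subalgebras of $M$ is the same as being countably generated. We use the following textbook facts (see [KR86, §§6.4, 6.5, 9.4]):

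- if $e$ is an abelian projection of a von Neumann algebra $Q$, then $eQe=\mathcal Z(Q)e$;
- abelian projections with the same central support are equivalent;
- if $Q$ has no non-zero abelian projection, then $1$ is a sum of two equivalent projections of $Q$;
- any separable diffuse abelian von Neumann algebra is isomorphic to $L^\infty[0,1]$.

## 1. A commutation property of U-factors

**1.1. Definition.** A *Pauli pair* is a pair of self-adjoint unitaries $s,t$ with $st=-ts$. A II$_1$ factor $M$ has *property* P if $A'\cap M$ contains a Pauli pair for every separable abelian subalgebra $A\subset M$.

A partial isometry $w$ with $w^*w+ww^*=1$ gives the Pauli pair $w^*w-ww^*$, $w+w^*$. What matters about a Pauli pair $s,t$ is that it fails to commute in every corner: if $e\neq0$ is a projection commuting with $s$ and $t$, then

$$[se,te]=2ste\neq0. \tag{$*$}$$

**1.2. Proposition.** *Every U-factor $M$ has property* P.

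*Proof.* The bicommutant condition says that $\mathcal Z(A'\cap M)=A$ for every separable abelian $A\subset M$. Fix such an $A$. By enlarging it inside a MASA, we may assume that it is diffuse. It suffices to show that $Q=A'\cap M$ has no non-zero abelian projection.

Suppose $e$ is one. Then $eQe=Ae$, which is diffuse, so $e=p+q$ for some projections $p,q\in Ae$ with $0<\tau(p)<\tau(q)$. Choose a $^*$-isomorphism $\theta:Ap\to Aq$, both algebras being copies of $L^\infty[0,1]$, and put

$$C=\{x+\theta(x)\mid x\in Ap\}\oplus A(1-e),\qquad N=C'\cap M.$$

The algebra $C$ is separable, diffuse and abelian, so $\mathcal Z(N)=C$. We have $p,q\in N$. Since $Cp=Ap$,

$$pNp\subset (Ap)'\cap pMp=pQp\subset Ae.$$

Thus $p$ is abelian in $N$, and so is $q$ by the same argument. The smallest projection of $C$ above $p$ is $p+\theta(p)=e$, and the same holds for $q$. So $p$ and $q$ have the same central support in $N$ and are therefore equivalent. This contradicts $\tau(p)<\tau(q)$. $\square$

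U-factors are also characterized in [HP24] by a condition which implies that all copies of $L^\infty[0,1]$ in $M$ are unitarily conjugate. Starting from that definition, property P is immediate, because any II$_1$ factor contains $L^\infty[0,1]\otimes\mathbb M_2(\mathbb C)$. So the equivalence of the two definitions plays no role below.

## 2. Constructing a tree of singular MASAs

Recall that two MASAs $B_1,B_2$, of $M$ or of corners of $M$, are *disjoint* if there is no non-zero partial isometry $v\in M$ with

$$v^*v\in B_1,\qquad vv^*\in B_2,\qquad vB_1v^*=B_2vv^*.$$

By maximality, the last equality is equivalent to $vB_1v^*\subset B_2$. Disjointness is a symmetric relation, and it is the same as $B_1\not\prec_M B_2$ (see [BDIP23, Section 2]).

**2.1. Lemma.** *Let $M$ have property* P, *let $A\subset M$ be separable abelian and let $u\in\mathcal U(M)$. There is a separable abelian subalgebra $\tilde A\supset A$ such that any abelian subalgebra $B\supset\tilde A$ with $uBu^*=B$ contains $u$.*

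*Proof.* Let $D=\bigvee_{n\in\mathbb Z}u^nAu^{-n}$. It is separable and normalized by $u$. If $D$ is not abelian, take $\tilde A=A$, since no abelian algebra containing $A$ is then normalized by $u$. If $D$ is abelian and commutes with $u$, take $\tilde A=D\vee\{u\}$.

Otherwise $D$ is abelian and has a projection $p\neq upu^*$. These two projections have the same trace, so $e=p(1-upu^*)\in D$ is non-zero. Also $e\perp ueu^*$, because $ueu^*\leq upu^*$. Take a Pauli pair $s,t\in D'\cap M$ and put

$$\tilde A=D\vee\{se,\ u(te)u^*\}.$$

The two new generators are self-adjoint, commute with $D$, and have the orthogonal supports $e$ and $ueu^*$. So $\tilde A$ is separable and abelian. Any algebra $B\supset\tilde A$ with $uBu^*=B$ contains both $se$ and $te$, so by $(*)$ it is not abelian. $\square$

**2.2. Theorem.** *Assume $\mathfrak c=\aleph_1$. Let $M$ be a* II$_1$ *factor with property* P, *for instance a U-factor, such that $|\mathcal U(M)|=\mathfrak c$. Then $M$ contains $2^{\mathfrak c}$ mutually disjoint singular MASAs, and $\mathrm r(M)=\mathrm r_{\rm ns}(M)=2^{\mathfrak c}$.*

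*Proof.* Write $\mathcal U(M)=\{u_\alpha\mid\alpha<\omega_1\}$. Since unitaries span $M$, we also have $|M|=\mathfrak c$.

$(a)$ *The tree.* We define separable abelian subalgebras $A_\sigma\subset M$, for $\sigma\in\{0,1\}^\alpha$ and $\alpha<\omega_1$, which increase as $\sigma$ is extended. Start with $A_\emptyset=\mathbb C1$. At a limit ordinal $\alpha$, let $A_\sigma=\bigvee_{\beta<\alpha}A_{\sigma|\beta}$, which is separable because $\alpha$ is countable. Given $A_\sigma$ with $\sigma$ of length $\alpha$, choose a Pauli pair $s_{\sigma,0},s_{\sigma,1}\in A_\sigma'\cap M$. For $i=0,1$, let $A_{\sigma i}$ be the algebra that Lemma 2.1 provides for $A_\sigma\vee\{s_{\sigma,i}\}$ and $u_\alpha$.

For $f\in\{0,1\}^{\omega_1}$, put $B_f=\bigvee_{\alpha<\omega_1}A_{f|\alpha}$. This algebra is abelian. If $u_\alpha$ normalizes it, then $u_\alpha\in B_f$ by the choice of $A_{f|(\alpha+1)}$. Hence every $B_f$ is a singular MASA.

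$(b)$ *Distinct branches have no common corner.* Let $g\neq h$ in $\{0,1\}^{\omega_1}$ and let $e\in B_g\cap B_h$ be a non-zero projection. At the first place where $g$ and $h$ differ, we chose a Pauli pair with one member $s\in B_g$ and the other $t\in B_h$. Both commute with $e$. By $(*)$, the elements $se\in B_ge$ and $te\in B_he$ do not commute. Thus $B_ge\neq B_he$.

$(c)$ *Counting.* Fix $f$. By $(b)$, for each non-zero partial isometry $v\in M$ there is at most one $g$ with $vv^*\in B_g$ and $B_gvv^*=vB_fv^*$. So there are at most $\mathfrak c$ branches $g$ for which $B_g$ is not disjoint from $B_f$.

Let $F\subset\{0,1\}^{\omega_1}$ be a maximal set such that the $B_f$, $f\in F$, are mutually disjoint. By maximality, every $B_g$ fails to be disjoint from some $B_f$ with $f\in F$. Therefore

$$2^{\mathfrak c}=2^{\aleph_1}\leq|F|\cdot\mathfrak c .$$

As $\mathfrak c<2^{\mathfrak c}$, this forces $|F|=2^{\mathfrak c}$. Extending $\{B_f\}_{f\in F}$ to a maximal disjoint family gives $\mathrm r(M)\geq2^{\mathfrak c}$. The reverse inequality holds because $M$ has only $2^{\mathfrak c}$ subsets.

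Finally, no non-zero corner $eMe$ has a separable MASA $B$. Indeed, a Pauli pair $s,t$ commuting with $B\oplus\mathbb C(1-e)$ would give $se,te\in B$, against $(*)$. So all MASAs in corners of $M$ are purely non-separable, and $\mathrm r_{\rm ns}(M)=\mathrm r(M)$. $\square$

**2.3. Corollary.** *Assume $\mathfrak c=\aleph_1$. If $M_n$ are separable finite factors with $\dim M_n\to\infty$ and $\omega$ is a free ultrafilter on $\mathbb N$, then $M=\prod_\omega M_n$ satisfies $\mathrm r(M)=\mathrm r_{\rm ns}(M)=2^{\mathfrak c}$.*

*Proof.* We have $\mathfrak c\leq|\mathcal U(M)|\leq\mathfrak c^{\aleph_0}=\mathfrak c$. The factor $M$ is a U-factor by [P13, Theorem 2.1], but property P can also be checked directly, as follows.

Put $d_n=d$ if $M_n\simeq\mathbb M_d(\mathbb C)$, and $d_n=n$ if $M_n$ is of type II$_1$. Let $k_n=\lceil\sqrt{d_n}\,\rceil$, so that $k_n\to\infty$. A separable abelian $A\subset M$ is generated by one element $a=(a_n)_n$ with $0\leq a_n\leq1$. Changing $a_n$ by at most $1/k_n$ in norm, we may assume its spectrum has at most $k_n$ points.

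Each of the corresponding spectral projections is the sum of two equivalent projections and a remainder of trace at most $1/d_n$. Adding up the partial isometries that implement these equivalences, we get a partial isometry $w_n$ commuting with $a_n$ such that $w_n^*w_n\perp w_nw_n^*$ and

$$\tau(1-w_n^*w_n-w_nw_n^*)\leq k_n/d_n\to0.$$

Then $w=(w_n)_n\in A'\cap M$ is a partial isometry with $w^*w+ww^*=1$. So $M$ has property P and Theorem 2.2 applies. $\square$

## 3. Further remarks

*3.1. Factors that are not U-factors.* Let $N$ be a separable finite factor and let $M=N\,\overline\otimes\,\overline{\bigotimes}_{\alpha<\omega_1}\mathbb M_2(\mathbb C)$. A separable subalgebra of $M$ involves only countably many of the matrix factors, and any other one supplies a Pauli pair. So $M$ has property P, and $\mathrm r(M)=2^{\mathfrak c}$ under CH. This factor is not prime, whereas U-factors are [HP24, Proposition 1.4$(e)$]. Theorem 2.2 thus covers a strictly larger class of factors.

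*3.2. The role of CH.* We used CH to list $\mathcal U(M)$ in order type $\omega_1$, which keeps every stage of the construction separable and gives the tree $2^{\mathfrak c}$ branches. The argument does not determine $\mathrm r(M)$ for ultraproducts when CH fails.
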